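\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Li}{Li}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
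\newtheorem{lemma}[definition]{Lemma}
\newtheorem{intro}{Theorem}

\title{Periods of supersolvable arrangements and local primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tosi's theorem that the periods of a hyperplane arrangement with enough modular elements are linear combinations of values of multiple polylogarithms, with the same associator algebra and the same weight bound. We take one primitive at each corner of the compactification, by integrating a series term by term, and compare these primitives in the interior. No poles have to be removed and no retractions onto boundary divisors are needed. The proof applies to all supersolvable arrangements and, for algebraic forms, to all relative homology classes.
\end{abstract}

\maketitle

\noindent
{\small 2020 \textit{Mathematics Subject Classification.} 11M32, 14N20, 32G20, 11G55.}

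\tableofcontents

\section*{Introduction}

Goncharov and Manin \cite{GM} conjectured that the relative periods of the moduli spaces $\overline{\mathfrak M}_{0,n}$ can be expressed through multiple zeta values, and Brown \cite{Br} proved this. Tosi \cite{To} has extended Brown's theorem to the hyperplane arrangements \emph{with enough modular elements}, which form a proper subclass of the supersolvable ones.

Both proofs integrate by taking a polylogarithmic primitive and passing to the boundary with Stokes' theorem. This requires a single primitive without poles along the whole boundary of the domain. In \cite{To}, a first primitive is supplied by Brown's theorem on the cohomology of the bar complex. Its poles are then subtracted by means of retractions onto the boundary divisors, which are built from the modular elements. A product formula for polylogarithms restricted to a divisor allows the induction to continue.

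The purpose of this paper is to give a proof that uses none of these steps. Let $\A$ be an arrangement over a field $k\subseteq\C$, let $Y$ be its projective complement, of dimension $l$, and let $\Yb$ be any De Concini--Procesi compactification of $Y$.

\begin{intro}[see Theorem~\ref{thm:main} and Proposition~\ref{prop:assoc}]\label{thm:one}
Suppose that $\A$ is supersolvable. Let $A$ and $B$ be unions of components of $\Yb\setminus Y$ with no component in common. For every class $\Delta\in H_l(\Yb\setminus A,B\setminus A;k)$ and every algebraic $l$-form $\omega$ on $\Yb\setminus A$ over $k$, the period $\int_\Delta\omega$ is a $k$-linear combination of products, of total weight at most $l$, of
\begin{enumerate}
\item values of multiple polylogarithms whose arguments are $1$ or cross-ratios of the one-dimensional arrangements obtained from $\A$ by restriction and deletion;
\item $2\pi i$ and the logarithms of an explicit finite subset of $k^\times$, independent of $\Delta$.
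\end{enumerate}
\end{intro}

\noindent
For arrangements with enough modular elements and admissible classes, this is \cite[Theorem 1]{To}. The precise form of Tosi's result, \cite[Theorem 2.6.3]{To}, allows polylogarithmic integrands and involves only the associators between the vertices of $\Delta$. We prove that form too, as Theorem~\ref{thm:main}(1).

The argument has two steps. First, at every corner of $\Yb$ there are coordinates in which termwise integration of the local expansion preserves polylogarithms. This produces a primitive, and it cannot create poles along the divisors through that corner, since it does not change the exponents in the expansion. Second, these local primitives suffice. We cut the domain into small simplices and use on each the primitive attached to a suitable corner. In Stokes' formula the outer faces contribute nothing. On an inner face we find a difference of primitives, which is closed, so we can repeat the process. After $l$ steps only constants are left. For example, the form $-\log(1-y)\,dy/y$ has the primitives
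\[
\Li_2(y)\quad\text{at }0,\qquad -\Li_2(1-y)-\log y\,\log(1-y)\quad\text{at }1,
\]
and its integral over $[0,1]$ is their difference $\zeta(2)$.

We also recover the application \cite[Theorem 2]{To}, now for all homology classes.

\begin{intro}\label{thm:two}
Let $k=\Q(\mu_q)$ and let $\A$ be the reflection arrangement of the full monomial group $G(q,1,l+1)$. Then the periods in Theorem~\ref{thm:one} are $k$-linear combinations of the numbers
\[
(2\pi i)^m\Li_{s_1,\dots,s_r}(\zeta_1,\dots,\zeta_r)=(2\pi i)^m\sum_{0<n_1<\dots<n_r}\frac{\zeta_1^{n_1}\cdots\zeta_r^{n_r}}{n_1^{s_1}\cdots n_r^{s_r}}
\]
with $m,r\ge0$, $\zeta_j\in\mu_q$, $(s_r,\zeta_r)\ne(1,1)$ and $m+s_1+\dots+s_r\le l$.
\end{intro}

Several ideas come from earlier work. The setting and the shape of the statements are Tosi's. Integrating polylogarithms one fibre at a time is Brown's method, and for $\overline{\mathfrak M}_{0,n}$ he also uses it to find canonical primitives without spurious poles \cite[Section 8]{Br}; see also \cite{Pa}. Our second step is the zigzag in Weil's proof of de Rham's theorem \cite{We}. Its closest precedent in this subject is due to Banks, Panzer and Pym \cite{BPP}, who refine the de Rham isomorphism on moduli spaces of discs through a filtered Poincar\'e lemma for polylogarithms. The reduction of associators to one variable follows the pattern of \cite{DP2,Br,To}. What we add is a Poincar\'e lemma that respects vanishing along the boundary at every corner of a supersolvable arrangement, and its use in place of the induction over boundary strata.

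No result of \cite{To} is used. Apart from standard topology, we rely on the description of $\Yb$ in \cite{DP1} and on the classical theory of hyperlogarithms in one variable. The first part of the paper sets up coordinates at the corners and the notion of vanishing along the boundary. The second part constructs the primitives, computes the periods and identifies the constants.

\section{Hyperplane arrangements and their corners}

We first recall the charts of $\Yb$. We then show that for a supersolvable arrangement they can be made compatible with the fibrations of $Y$. The last section explains why certain boundary terms in Stokes' formula disappear.

\subsection{Compactifications}

Let $V$ be a $k$-vector space of dimension $l+1\ge2$ and $\A$ a finite set of lines spanning $V^*$. A non-zero vector on one of these lines is called an \emph{equation}. The lattice $L(\A)$ consists of all sums of lines of $\A$, and $Y\subseteq\mathbb P(V)$ is the locus where no equation vanishes. Let $\Yb$ be the compactification attached to a building set $\G\subseteq L(\A)$ containing $V^*$, and put $D=\Yb\setminus Y$. Nested sets are always taken to contain $V^*$, and $X\ne V^*$ is understood in the symbols $D_X$ and $u_X$ below. We use the following facts from \cite[Sections 1--4]{DP1}.

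\begin{enumerate}
\item[(W1)] $\Yb$ is smooth and projective, and $D$ is a simple normal crossings divisor with components $D_X$, $X\in\G$. The stratum $D_\cT=\bigcap_{X\in\cT}D_X$ is non-empty exactly when $\cT$ is nested, and then it is irreducible. Maximal nested sets have $l+1$ elements. Their strata are points, which we call \emph{corners}.
\item[(W2)] If $X,X'$ are incomparable elements of a nested set, then $X\cap X'=0$ and every equation in $X+X'$ lies in $X$ or in $X'$.
\item[(W3)] Let $\cS$ be a maximal nested set. For $X\in\cS$ let $X^-$ be the sum of the elements of $\cS$ strictly contained in $X$; then $\dim X/X^-=1$. An \emph{adapted basis} is a choice of equations $\beta(X)\in X\setminus X^-$. Put $u_X=\beta(X)/\beta(X^+)$, where $X^+$ is the smallest element of $\cS$ strictly containing $X$. If $X$ is the smallest element of $\cS$ containing an equation $x=\sum c_{X'}\beta(X')$, then
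\begin{equation}\label{eq:chart}
x=\beta(X)P_x,\qquad P_x=\sum_{X'\subseteq X}c_{X'}\prod_{X'\subseteq X''\subsetneq X}u_{X''},\qquad P_x(0)=c_X\neq0 .
\end{equation}
The $u_X$ identify $U_\cS=\Yb\setminus\bigcup_{X\notin\cS}D_X$ with the open subset of $\mathbb A^l$ where no $P_x$ vanishes, and there $D_X=\{u_X=0\}$.
\end{enumerate}

\begin{definition}
Let $X\subset X'$ in $L(\A)$ with $\dim X'/X=2$. The equations in $X'\setminus X$ define a finite set of points on the line $\mathbb P((X'/X)^*)$. We call it a \emph{one-dimensional minor} of $\A$.
\end{definition}

\noindent
These are the one-dimensional arrangements of Theorem~\ref{thm:one}.

\begin{lemma}\label{lem:curves}
Every one-dimensional stratum, marked by its corners, is a one-dimensional minor. Any two corners are joined by a chain of such strata.
\end{lemma}

\begin{proof}
Let $\cT=\cS\setminus\{X_0\}$ with $\cS$ maximal. Put $X'=X_0^+$ and let $X$ be the sum of the elements of $\cT$ strictly contained in $X'$. Then $\beta(X_0),\beta(X')$ is a basis of $X'/X$, and $u_{X_0}$ identifies $D_\cT$ with $\mathbb P((X'/X)^*)$. On $D_\cT$ the polynomial $P_x$ is constant, unless $X'$ is the smallest element of $\cS$ containing $x$, in which case it is $c_{X'}+c_{X_0}u_{X_0}$. The corners of $D_\cT$ are $0$, $\infty$ and the zeros of these polynomials, that is, the points of the minor.

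If $\dim D_\cT\ge2$, the union of the smaller strata in $D_\cT$ has affine complement by (W3), so it is connected \cite[II.6.2]{Ha}. Two strata that meet share a corner. The second claim follows by induction on the dimension of a stratum containing both corners.
\end{proof}

\subsection{Supersolvable arrangements}

An element $M\in L(\A)$ is \emph{modular} if $M\cap X\in L(\A)$ for all $X\in L(\A)$. The arrangement is \emph{supersolvable} if there are modular elements $M_0\subset\dots\subset M_l=V^*$ with $\dim M_j=j+1$.

Tosi's hypothesis, with or without reference to $\G$, provides for every $H\in\A$ a modular element of codimension one not containing $H$. It implies supersolvability. Indeed, intersections of modular elements are modular, so every non-zero modular element can be cut down to a modular element of dimension one less.

\begin{lemma}\label{lem:triangular}
Let $\A$ be supersolvable and let $\beta$ be an adapted basis for a maximal nested set $\cS$. There is an adapted basis $\beta'$ with $\beta'(X)\equiv\beta(X)\bmod X^-$, and a numbering $x_0,\dots,x_l$ of its vectors, with the following property. In the coordinates $z_j=x_j/x_0$, the hyperplanes other than $x_0=0$ are
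\[
z_j=a\qquad(1\le j\le l,\ a\in R_j),
\]
where $R_j$ is a set of affine-linear functions of $z_1,\dots,z_{j-1}$ containing $0$. The difference of two elements of $R_j$ is a constant or a constant multiple of some $z_i-b$ with $i<j$, $b\in R_i$.
\end{lemma}

\begin{proof}
The \emph{level} of an equation is the least $j$ such that it lies in $M_j$. If $x,x'$ are independent equations of the same level $j$, then $\langle x,x'\rangle\cap M_{j-1}$ is a line of $\A$ by modularity. Hence
\begin{equation}\label{eq:lower}
x+cx'\text{ is an equation of lower level for some }c\in k^\times.
\end{equation}
Choose $\beta'(X)$ of least level among the equations in $X\setminus X^-$, scaled to be congruent to $\beta(X)$. Suppose that $x=\beta'(X)$ and $x'=\beta'(X')$ have the same level, with $X\neq X'$. If $X'\subset X$, then $x+cx'\in X\setminus X^-$ contradicts minimality, and the case $X\subset X'$ is symmetric. If $X$ and $X'$ are incomparable, then $x+cx'$ contradicts (W2). So the levels are distinct, and we let $x_j$ be the vector of level $j$. The equations of level $j\ge1$ are then multiples of $x_0(z_j-a)$, and the last assertion is \eqref{eq:lower}.
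\end{proof}

\noindent
When $\cS$ is a chain, the lemma reflects Stanley's description of supersolvable lattices by distributive sublattices \cite{St}.

\subsection{Vanishing along the boundary}

Let $\Yt$ be the real oriented blow-up of $\Yb(\C)$ along $D$, obtained by replacing each $u_X$ with its polar coordinates in $[0,\infty)\times S^1$. It is a compact manifold with corners whose interior is $Y(\C)$. Let $\Yh$ be its universal cover and $\Pi\cong\pi_1(Y(\C))$ the group of deck transformations. A \emph{facet} is a connected component of the preimage in $\Yh$ of some $D_X$.

\begin{definition}
A \emph{base point} $v$ consists of a maximal nested set, an adapted basis, and a point of $\Yh$ above the point of $\Yt$ where all $|u_X|$ and $\arg u_X$ are zero.
\end{definition}

\noindent
A base point lies on $l$ facets and determines branches of the $\log u_X$.

We consider holomorphic forms $F$ on the interior of $\Yh$ which, near each point of $\Yh$, are polynomials in the $\log u_X$ whose coefficients are meromorphic forms on $\Yb$ with poles only along $D$. Let $\Phi$ be a facet over $D_X$ and choose a chart $U_\cS$ with $X\in\cS$. Write $F$ in the basis of wedge products of the $d\log u_{X'}$, and expand each coefficient as $\sum_{m,a}f_{m,a}u_X^m\log^au_X$. The $f_{m,a}$ are holomorphic functions of the other coordinates, defined along the interior of $\Phi$.

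\begin{definition}
The form $F$ \emph{vanishes along} $\Phi$ if $f_{m,a}=0$ whenever $m\le0$.
\end{definition}

\noindent
This does not depend on the chart: along the interior of $\Phi$, a change of chart multiplies $u_X$ by a unit and the basis by an invertible holomorphic matrix. By the identity theorem, the condition can be tested near any one point of $\Phi$. An $l$-form vanishes along $\Phi$ exactly when it has no pole there, powers of logarithms being allowed.

Fix a smooth vector field on $\Yt$ pointing strictly inwards along the boundary, for instance by gluing the fields $\sum_X\partial/\partial|u_X|$. Let $h_\eps$, $\eps\ge0$, be its flow. It lifts to every cover, and for $\eps>0$ it takes values in the interior.

\begin{lemma}\label{lem:boundary}
Let $\tau$ be a smooth $p$-simplex contained in a facet, and let $F$ be a $p$-form vanishing along every facet that $\tau$ meets. Then $\int_{h_\eps\tau}F\to0$ as $\eps\to0$.
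\end{lemma}

\begin{proof}
By compactness we may work near one point of $\tau$. Let $u_1,\dots,u_r$ be the coordinates that vanish there, with $|u_1|=0$ on $\tau$. Then $F$ is a sum of terms
\[
g\cdot(\text{monomial in the }\log u_i)\cdot u_1\cdots u_r\;d\log u_{i_1}\wedge\dots\wedge d\log u_{i_p}
\]
with $g$ holomorphic. For $i\le r$ we have $|u_i|\circ h_\eps=|u_i|+\eps\rho_i$, where $\rho_i$ is a smooth positive function of the point and of $\eps$. So the logarithms are $O(|\log\eps|)$ on $h_\eps\tau$. Moreover, $u_1\circ h_\eps\circ\tau$ is $\eps$ times a smooth nowhere vanishing function, so the pull-back of $d\log u_1$ is bounded. For $2\le i\le r$, both $u_i$ and $u_i\,d\log u_i=du_i$ are smooth on $\Yh$. The integrand is therefore $O(\eps|\log\eps|^m)$ for some $m$.
\end{proof}

\section{Periods of supersolvable arrangements}

After recalling polylogarithms and associators in the first section, we carry out the two steps of the proof in Sections \ref{sec:prim} and \ref{sec:periods}. The last two sections deduce Theorems \ref{thm:one} and \ref{thm:two}.

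\subsection{The holonomy equation}

Let $\Lambda$ be the $k$-span of the forms $d\log(x/x')$, where $x,x'$ are equations. Choose a basis $(\omega_i)$ of $\Lambda$ and put $\Omega=\sum t_i\omega_i$, with non-commuting variables $t_i$ of degree one. The \emph{holonomy algebra} $\cH$ is the quotient of $k\langle t_i\rangle$ by the quadratic relations expressing $\Omega\wedge\Omega=0$. (Its usual presentation by commutators \cite{Ko}, adopted in \cite{DP2,To}, will not be needed.)

For a base point $v$, let $\cE_v=k\{u\}[u^{-1},\log u]$, where $k\{u\}$ is the ring of convergent power series in the $u_X$ over $k$. We write $\Reg_v f$ for the constant term of the expansion of a function $f$ at $v$. Integrating degree by degree gives a unique solution of
\[
dL_v=\Omega L_v,\qquad\Reg_vL_v=1
\]
on the interior of $\Yh$, with values in the completion of $\cH\otimes\C$. This is the solution considered in \cite{DP2,To}. By termwise integration, its coefficients are locally polynomials in the $\log u_X$ with holomorphic coefficients, and their expansions at $v$ lie in $\cE_v$. Let $\cL_n(v)$ be the $k$-span of the coefficients of degree at most $n$, with $\cL_{-1}(v)=0$. For two base points we have
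\begin{equation}\label{eq:assoc}
L_w=L_v\,G(v,w),
\end{equation}
where the \emph{associator} $G(v,w)$ is a constant series whose term of degree zero is $1$.

\begin{definition}
Let $\Sigma$ be a non-empty set of base points. Let $Z_\Sigma\subseteq\C$ be the $k$-algebra generated by the coefficients of the $G(v,w)$ with $v,w\in\Sigma$. Let $W_nZ_\Sigma$ be the span of the products of such coefficients whose degrees add up to at most $n$. For $v\in\Sigma$ put
\[
W_n\Omega^p_\Sigma=\sum_{m=0}^nW_{n-m}Z_\Sigma\cdot\cL_m(v)\cdot\Omega^p(Y),
\]
where $\Omega^p(Y)$ is the space of algebraic $p$-forms on $Y$ over $k$.
\end{definition}

\noindent
By \eqref{eq:assoc}, this space does not depend on $v\in\Sigma$. In particular it is stable under every deck transformation that preserves $\Sigma$. Expanding at $v$ shows that
\begin{equation}\label{eq:constants}
\C\cap W_n\Omega^0_\Sigma=W_nZ_\Sigma.
\end{equation}

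The next lemma is a form of Chen's theorem on iterated integrals \cite{Ch}.

\begin{lemma}\label{lem:chen}
For $n\ge0$ we have $\cL_n(v)=\{f\in\cE_v\mid df\in\cL_{n-1}(v)\Lambda\}$.
\end{lemma}

\begin{proof}
We first check that linearly independent algebraic forms $\eta_i$ stay independent over $\C\cL_m(v)$. Take a non-trivial relation $\sum f_i\eta_i=0$ with $m$ minimal. For $\gamma\in\Pi$, the operator $\gamma^*-1$ maps $\C\cL_m(v)$ to $\C\cL_{m-1}(v)$ by \eqref{eq:assoc}, so the $f_i$ are single-valued. Having logarithmic growth, they extend to $\Yb$ and are constant, a contradiction.

The inclusion $\subseteq$ follows from the differential equation. Conversely, let $f$ belong to the right-hand side and put $M=\cL_{n-1}(v)+kf$. For $g\in M$ there are unique $g\cdot t_i\in\cL_{n-1}(v)$ with $dg=\sum(g\cdot t_i)\omega_i$. By $d^2g=0$ and the independence just proved, this makes $M$ a right $\cH$-module, on which elements of degree greater than $n$ act as zero. Define $\ell_g\colon\cH\to k$ by $\ell_g(a)=\Reg_v(g\cdot a)$. Then
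\[
d\,\ell_g(L_v)=\sum_i\ell_{g\cdot t_i}(L_v)\,\omega_i,\qquad\Reg_v\ell_g(L_v)=\Reg_vg.
\]
Induction on the least degree that annihilates $g$ gives $g=\ell_g(L_v)$. Hence $f\in\cL_n(v)$.
\end{proof}

\noindent
By the Leibniz rule it follows that $\cL_m(v)\cL_n(v)\subseteq\cL_{m+n}(v)$. So the $\cL_n(v)$ form the weight filtration on the algebra of generalized multiple polylogarithms of \cite{To}.

\subsection{Primitives at a corner}\label{sec:prim}

From now on $\A$ is supersolvable. This section proves the following Poincar\'e lemma.

\begin{proposition}\label{prop:primitive}
Let $v\in\Sigma$ and let $F\in W_n\Omega^p_\Sigma$ be closed, with $p\ge1$. Then $F$ has a primitive in $W_{n+1}\Omega^{p-1}_\Sigma$ which vanishes along each facet through $v$ along which $F$ vanishes.
\end{proposition}

We may assume that the adapted basis of $v$ is the one given by Lemma~\ref{lem:triangular}. Indeed, by \eqref{eq:chart} the change of basis multiplies each $u_X$ by a unit with value $1$ at the corner, so it does not affect $L_v$. The $z_j$ are Laurent monomials in the $u_X$, and conversely. We can thus write the elements of $\cE_v$ as series in the terms $\prod_jz_j^{m_j}\log^{a_j}z_j$.

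Let $\cO^j$ be the $k$-algebra generated by the $(z_i-a)^{\pm1}$ with $i\le j$ and $a\in R_i$, and let $\Lambda^j$ be the span of the corresponding forms $d\log(z_i-a)$. Put
\[
\cL^j_{-1}=0,\qquad\cL^j_n=\{f\in\cE_v\mid df\in\cL^j_{n-1}\Lambda^j\}.
\]
Then $\cO^l=\cO(Y)$, and $\cL^l_n=\cL_n(v)$ by Lemma~\ref{lem:chen}.

Fix $j\ge1$ and write $z=z_j$. We use four operators on $\cE_v$.
\begin{itemize}
\item $\theta=z\,\partial/\partial z$.
\item $N$ is the formal derivative with respect to $\log z$, which is zero on Laurent series.
\item $C$ keeps the terms that contain neither $z$ nor $\log z$. Its image is $\ker\theta$.
\item $I$ is termwise integration: $If$ is the unique $g$ with $\theta g=f$ and $Cg=0$.
\end{itemize}
On $z^mk[\log z]$ we have $\theta=m+N$, which is invertible for $m\ne0$. This shows that $I$ exists and preserves convergence, and that
\[
I\theta=1-C,\qquad C\theta=CN,\qquad NC=0.
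\]
The operators $I$ and $C$ are linear over $\ker\theta$ and commute with $z_i\,\partial/\partial z_i$ for $i\ne j$. We let all four operators act on forms through their coefficients in the basis of wedge products of the $d\log z_i$. Then $N$ commutes with $d$, so $N\cL^j_n\subseteq\cL^j_{n-1}$ by induction on $n$.

For $a\in R_j$ put $e_a=z/(z-a)$, so that
\begin{equation}\label{eq:lambda}
\lambda_a:=d\log(z-a)=e_a\,d\log z+(1-e_a)\,d\log a.
\end{equation}
For $a=0$ we have $e_0=1$, and terms containing $d\log a$ are to be omitted. For $a\neq0$ we have $d\log a\in\Lambda^{j-1}$, because $a$ is the difference of two elements of $R_j$.

\begin{lemma}\label{lem:log}
If $f\in\cL^j_n$ and $a\in R_j$, then $C(e_af)\in\cL^{j-1}_n$ and $I(e_af)\in\cL^j_{n+1}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=-1$ being trivial. Let $(\eta_\nu)$ be a basis of $\Lambda^{j-1}$, and write $df=\sum_bf_b\lambda_b+\sum_\nu f_\nu\eta_\nu$ with coefficients in $\cL^j_{n-1}$. By \eqref{eq:lambda},
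\[
d\,Cf=\sum_bC\big((1-e_b)f_b\big)\,d\log b+\sum_\nu C(f_\nu)\,\eta_\nu,
\]
which lies in $\cL^{j-1}_{n-1}\Lambda^{j-1}$ by induction. Hence
\begin{equation}\label{eq:CL}
C\cL^j_n\subseteq\cL^{j-1}_n.
\end{equation}
For $b\ne a$ we have Arnold's relation $\lambda_b\wedge\lambda_a=(\lambda_b-\lambda_a)\wedge d\log(a-b)$, and $d\log(a-b)\in\Lambda^{j-1}$. So we can write
\[
d(f\lambda_a)=\sum_{b,\nu}f_{b\nu}\,\lambda_b\wedge\eta_\nu,\qquad f_{b\nu}\in\cL^j_{n-1}.
\]
Put $g=I(e_af)$ and $g_\nu=\sum_bI(e_bf_{b\nu})$. By induction, $g_\nu\in\cL^j_n$. Consider the form $\kappa=dg-f\lambda_a+\sum_\nu g_\nu\eta_\nu$. By the choice of $g$ it has no term containing $d\log z$, and by the choice of the $g_\nu$ neither does $d\kappa$. So $\theta\kappa=0$, that is, $\kappa=C\kappa$. Since $Cg=Cg_\nu=0$, this says that
\begin{equation}\label{eq:dg}
dg=f\lambda_a-\sum_\nu g_\nu\eta_\nu+\big(C(e_af)-Cf\big)\,d\log a.
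\end{equation}
The operator $N$ kills the last term, so $d\,Ng\in\cL^j_{n-1}\Lambda^j$ and $Ng\in\cL^j_n$. By \eqref{eq:CL},
\[
C(e_af)=C\theta g=CNg\in\cL^{j-1}_n.
\]
All the coefficients in \eqref{eq:dg} now lie in $\cL^j_n$, so $g\in\cL^j_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:rational}
We have $C(\cO^j\cL^j_n)\subseteq\cO^{j-1}\cL^{j-1}_n$ and $I(\cO^j\cL^j_n)\subseteq\cO^j\cL^j_{n+1}$.
\end{lemma}

\begin{proof}
Let $r\in\cO^j$ and $f\in\cL^j_n$. Differences of distinct elements of $R_j$ are units of $\cO^{j-1}$. The partial fraction decomposition of $r/z$ therefore gives $r=\theta s+\sum_ar_ae_a$ with $s\in\cO^j$ and $r_a\in\cO^{j-1}$. From $rf=\theta(sf)-s\,\theta f+\sum_ar_ae_af$ we get
\begin{align*}
C(rf)&=C(s\,Nf)-C(s\,\theta f)+\textstyle\sum_ar_a\,C(e_af),\\
I(rf)&=sf-C(sf)-I(s\,\theta f)+\textstyle\sum_ar_a\,I(e_af).
\end{align*}
Both $s\,Nf$ and $s\,\theta f$ lie in $\cO^j\cL^j_{n-1}$. The two claims follow in turn from Lemma~\ref{lem:log} and induction on $n$.
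\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primitive}]
Extend the operators $\C$-linearly. Suppose that $F$ involves only $d\log z_1,\dots,d\log z_j$ and has coefficients in $\sum_mW_{n-m}Z_\Sigma\cdot\cO^j\cL^j_m$. This holds for $j=l$. Write $F=d\log z_j\wedge F_1+F_2$, where $F_1$ and $F_2$ do not involve $d\log z_j$. The form $F-d\,IF_1$ is closed and does not involve $d\log z_j$, so it is fixed by $C$. As $CI=0$, this gives
\[
F=d\,IF_1+CF_2.
\]
By Lemma~\ref{lem:rational}, $IF_1\in W_{n+1}\Omega^{p-1}_\Sigma$, and the closed form $CF_2$ satisfies our assumption with $j-1$ in place of $j$. We repeat this until $j=0$, when the remainder is zero because $p\ge1$.

Neither $I$ nor $C$ changes the exponents $(m_1,\dots,m_l)$ of a term. So if only positive powers of $u_X$ occur in the expansion of $F$, the same is true of the primitive.
\end{proof}

\subsection{Computation of the periods}\label{sec:periods}

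For a base point $v$, let $O_v\subseteq\Yh$ be the open set obtained by removing all facets that do not contain $v$. Let $\Gamma\subseteq\Pi$ be a subgroup preserving $\Sigma$, and put
\[
Y_\Sigma=\Gamma\backslash\textstyle\bigcup_{v\in\Sigma}O_v.
\]
The group $\Gamma$ is only needed for domains that do not lift to $\Yh$.

\begin{proposition}\label{prop:descent}
Let $\Delta$ be a smooth singular $l$-chain in $Y_\Sigma$ with coefficients in $k$, such that each simplex of $\partial\Delta$ lies over some $D_X$. Let $F\in W_n\Omega^l_\Sigma$ be $\Gamma$-invariant and without poles along the facets met by the lifts of the simplices of $\Delta$. Then $\lim_{\eps\to0}\int_{h_\eps\Delta}F$ exists and lies in $W_{n+l}Z_\Sigma$.
\end{proposition}

\begin{proof}
Let $S_p$ be the $k$-span of the smooth $p$-simplices of $\Yh$ that lie in some $O_v$ with $v\in\Sigma$, modulo those contained in a facet. We consider elements $c=\sum\sigma\otimes F_\sigma$ of $S_p\otimes W_m\Omega^q_\Sigma$ modulo the relations $\gamma\sigma\otimes F'=\sigma\otimes\gamma^*F'$ for $\gamma\in\Gamma$. We let $\sigma$ run over representatives of the $\Gamma$-orbits of simplices not contained in a facet. As $\Gamma$ acts freely, the $F_\sigma$ are then unique. The operators $\partial$ and $d$ act on the two factors and commute.

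Call $c$ \emph{good of type $(p,m)$} if $q=p$, $\partial c=0$, $dc=0$, and each $F_\sigma$ vanishes along every facet that $\sigma$ meets. In this case put
\[
J_\eps(c)=\sum_\sigma\int_{h_\eps\sigma}F_\sigma.
\]
After barycentric subdivision, $\Delta\otimes F$ is good of type $(l,n)$.

Let $c$ be good of type $(p,m)$ with $p\ge1$. For each $\sigma$ choose $v\in\Sigma$ with $\sigma\subseteq O_v$. Every facet met by $\sigma$ passes through $v$, so Proposition~\ref{prop:primitive} gives a primitive $Q_\sigma\in W_{m+1}\Omega^{p-1}_\Sigma$ of $F_\sigma$ that vanishes along all these facets. Put
\[
c'=\sum_\sigma\partial\sigma\otimes Q_\sigma.
\]
Then $\partial c'=0$ and $dc'=\partial c=0$. A facet that meets a face of $\sigma$ also meets $\sigma$, so $c'$ is good of type $(p-1,m+1)$. Apply the ordinary Stokes formula to each $h_\eps\sigma$. By Lemma~\ref{lem:boundary}, the faces contained in a facet contribute $o(1)$, hence
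\[
J_\eps(c)=J_\eps(c')+o(1).
\]
After $l$ steps we reach a good element of type $(0,n+l)$. Its coefficients are closed $0$-forms, hence constants, and they lie in $W_{n+l}Z_\Sigma$ by \eqref{eq:constants}. The value of $J_\eps$ on this element is their sum.
\end{proof}

We now describe the domains of integration used in \cite[Section 2.6]{To}. Let $\Delta$ be a connected, compact, oriented $l$-manifold with corners in $\Yb(\C)$ which is stratified by $D$. This means that near each point the local equations of the components of $D$ restrict to the boundary coordinates of $\Delta$, up to smooth nowhere vanishing factors. Assume that every closed face of $\Delta$ contains a vertex, and choose an adapted basis at each vertex.

The manifold $\Delta$ lifts to $\Yt$. Let $\widehat\Delta$ be a component of its preimage in $\Yh$. Each vertex of $\widehat\Delta$ determines a base point on the same $l$ facets, namely the one for whose branches $\arg u_X\in(-\pi,\pi]$ at that vertex. Let $\Sigma_\Delta$ be the set of these base points. Thus $Z_{\Sigma_\Delta}$ is generated by the coefficients of the associators between the vertices of $\Delta$, the solutions being continued along paths in $\Delta$.

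\begin{theorem}\label{thm:main}
Let $\A$ be supersolvable and let $\G$ be any building set containing $V^*$.
\begin{enumerate}
\item Let $\Delta$ be a manifold with corners as above. Let $F\in W_n\Omega^l_{\Sigma_\Delta}$ be single-valued on $\Delta$ and without poles along the facets that meet $\widehat\Delta$. Then
\[
\int_\Delta F\in W_{n+l}Z_{\Sigma_\Delta}.
\]
\item Let $\Sigma$ be a $\Pi$-stable set containing a base point over every corner. Then $\int_\Delta\omega\in W_lZ_\Sigma$ for all $\Delta$ and $\omega$ as in Theorem~\ref{thm:one}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Gamma$ be the stabilizer of $\widehat\Delta$. It preserves $\Sigma_\Delta$, and single-valuedness means that it fixes $F$. Every point of $\widehat\Delta$ can be joined to a vertex inside the smallest closed face containing it, and this vertex lies on all facets through the point. So $\Delta$ lifts to $Y_{\Sigma_\Delta}$, and Proposition~\ref{prop:descent} applies to a smooth triangulation of $\Delta$. Locally, $F$ is a sum of smooth forms multiplied by monomials in the $\log u_X$. Near the boundary we have $|u_X|\circ h_\eps\ge|u_X|$, and all powers of $\log|u_X|$ are locally integrable on $\Delta$. By dominated convergence, $\int_{h_\eps\Delta}F\to\int_\Delta F$.

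(2) Take $\Gamma=\Pi$. The preimage in $\Yt$ of each stratum $D_\cT$ is connected and contains the image of a base point of $\Sigma$. Lifting paths, we see that the $O_v$ cover $\Yh$, so $Y_\Sigma=\Yt$. The form $\omega$ restricts to zero on each component of $D\setminus A$, so the period depends only on the image of $\Delta$ in
\[
H_l(\Yb\setminus A,D\setminus A;k)\cong H_l(\Yt\setminus\widetilde A,\partial\Yt\setminus\widetilde A;k).
\]
Here $\widetilde A$ is the preimage of $A$, and the isomorphism is excision for the blow-down map. Represent this image by a chain in a smooth triangulation of $\Yt\setminus\widetilde A$ compatible with the faces, and apply Proposition~\ref{prop:descent} with $n=0$. Since $\omega$ is smooth on $\Yt\setminus\widetilde A$, the limit is $\int_\Delta\omega$.
\end{proof}

\begin{remark}
Part (1) contains \cite[Theorem 2.6.3]{To}. There the class is represented, by linearity, by a connected manifold with corners stratified by $D$, for which the sets $U_\cS\cap\Delta$ attached to the vertices form an atlas. A minimal face is then a closed manifold inside a single chart, hence a point, so our assumption on faces holds. Admissibility is used in \cite{To} to make $F$ and its primitives single-valued on $\Delta$. We need this only for $F$, where it is required for the integral to be defined.
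\end{remark}

\subsection{Reduction to one-dimensional arrangements}

Consider a one-dimensional minor and a coordinate $y$ sending three of its points to $0,1,\infty$. For each such choice fix a path from $0$ to $1$ in the complement of the minor, which leaves $0$ and reaches $1$ along the real segment. For finite points $a_1,\dots,a_n$ of the minor with $a_1\ne0$ and $a_n\ne1$, we have the convergent iterated integral of weight $n$
\begin{equation}\label{eq:iterated}
\int_0^1\frac{dy_n}{y_n-a_n}\cdots\int_0^{y_2}\frac{dy_1}{y_1-a_1}.
\end{equation}
We recall two classical facts \cite[Section 5]{Br}. If the sequence $(a_i)$ consists of non-zero entries $b_1,\dots,b_r$, with $b_j$ followed by $s_j-1$ zeros, then \eqref{eq:iterated} is a determination of
\[
(-1)^r\Li_{s_1,\dots,s_r}(b_2/b_1,\dots,b_r/b_{r-1},1/b_r).
\]
Note that each argument is $1$ or a cross-ratio of the minor. Next, let $\tau_a\in\cH$ have degree one. The solution of $dK=\sum_a\tau_a\frac{dy}{y-a}K$ with $K=(1+O(y))y^{\tau_0}$ near $0$ satisfies
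\begin{equation}\label{eq:K}
K=(1+O(1-y))(1-y)^{\tau_1}\Psi\quad\text{near }1,
\end{equation}
where the coefficients of degree $n$ of the constant $\Psi$ are $k$-linear combinations of the integrals \eqref{eq:iterated} of weight $n$.

\begin{definition}
Fix an equation $x_H$ on each $H\in\A$. Let $E\subset k^\times$ be the finite set of all $c$ such that $x_H\equiv cx_{H'}\not\equiv0\bmod X$ for some $H,H'\in\A$ and $X\in L(\A)$. Let $Z_\A$ be the filtered $k$-algebra generated by the integrals \eqref{eq:iterated} in weight $n$, and by $2\pi i$ and the $\log c$, $c\in E$, in weight one.
\end{definition}

\noindent
Theorem~\ref{thm:one} follows from Theorem~\ref{thm:main}(2) and the next result.

\begin{proposition}\label{prop:assoc}
Let $\Sigma$ be the set of all base points whose adapted bases consist of vectors $x_H$. Then $W_nZ_\Sigma\subseteq W_nZ_\A$ for all $n$.
\end{proposition}

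\begin{proof}
The series starting with $1$ whose coefficients of each degree $n$ lie in $W_nZ_\A$ form a group $\mathcal U$. Write $v\sim w$ if $G(v,w)\in\mathcal U$. This is a $\Pi$-invariant equivalence relation on $\Sigma$, and we must show that it has only one class. For any invertible solution $L$ of $dL=\Omega L$ we have
\[
G(v,w)=(\Reg_vL)(\Reg_wL)^{-1}.
\]
By \eqref{eq:chart}, for every $w\in\Sigma$, every $c\in E$ and every branch of the logarithm,
\begin{equation}\label{eq:reglog}
\Reg_w\log(c\,x_H/x_{H'})\in W_1Z_\A.
\end{equation}
Let $t_X$ denote the residue of $\Omega$ along $D_X$.

\emph{A single corner.} Discarding from $L_v$ the terms divisible by some $u_X$ leaves $\prod_X\exp(t_X\log u_X)$. By \eqref{eq:reglog}, we get $v\sim w$ whenever $v$ and $w$ lie in the same component of the preimage of a corner in $\Yh$.

\emph{Adjacent corners.} Let $D_\cT$ be a curve through the corner of $v$, and choose a second corner on it. By Lemma~\ref{lem:curves}, $D_\cT$ is a one-dimensional minor. If it has a third corner, let $y$ send the three corners to $0,1,\infty$. Then $y$ and $1-y$ are restrictions of functions $c\,x_H/x_{H'}$ with $c\in E$. Otherwise let $y$ be a ratio $x_H/x_{H'}$ sending the two corners to $0$ and $\infty$, and join them by any path. In both cases, lift the path between the two corners to a path in $\Yh$ from $v$ to some $w\in\Sigma$.

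Along this path $L$ is a polynomial in the $\log u_X$, $X\in\cT$. Restricting its coefficients to $D_\cT$ gives a solution $L^0$ of
\[
dL^0=\Big(\sum_{X\in\cT}t_X\,d\log u_X+\sum_a\tau_a\frac{dy}{y-a}\Big)L^0,
\]
where $a$ runs over the finite points of the minor and $\tau_a\in\cH$ has degree one. After multiplying $L$ on the right by a constant, we thus have
\[
L^0=\prod_{X\in\cT}\exp(t_X\log u_X)\cdot K(y),
\]
with $K$ as in \eqref{eq:K}, or $K=y^{\tau_0}$ if there are only two corners. Coefficients that vanish on $D_\cT$ do not contribute to $\Reg_vL$ or $\Reg_wL$. So both lie in $\mathcal U$ by \eqref{eq:K} and \eqref{eq:reglog}, and $v\sim w$.

\emph{Monodromy.} By these two cases and Lemma~\ref{lem:curves}, the class of $v$ meets every $\Pi$-orbit in $\Sigma$. It remains to show that its stabilizer $\Pi_0$ is all of $\Pi$. By the first case, $\Pi_0$ contains a loop around each hyperplane, and these loops generate $H_1(Y(\C),\Z)$. A subgroup of a nilpotent group that surjects onto the abelianization is the whole group, so $\Pi_0$ surjects onto every nilpotent quotient of $\Pi$. Now $\gamma\mapsto G(v,\gamma v)$ is a homomorphism, and its image modulo terms of degree greater than $n$ is nilpotent. Hence, for each $n$, the series $G(v,\gamma v)$ agrees up to degree $n$ with an element of $\mathcal U$. It therefore lies in $\mathcal U$.
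\end{proof}

\subsection{The full monomial group}

Here the equations are $x_i$ and $x_i-\zeta x_j$, with $0\le i<j\le l$ and $\zeta\in\mu_q$. The subspaces $\langle x_0,\dots,x_j\rangle$ are modular \cite{Do}, so Theorem~\ref{thm:one} applies.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Modulo an element of $L(\A)$, each $x_i$ becomes either zero or a $q$-th root of unity times one of a set of independent coordinates. Hence $E$ lies in the group generated by $-1$, $\mu_q$ and the $1-\zeta$ with $\zeta\ne1$, and we have $\log(1-\zeta)=-\Li_1(\zeta)$. For the same reason, a one-dimensional minor either has at most three points or is isomorphic to $\{0,\infty\}\cup\mu_q$.

In the first case, with the straight path, the integrals \eqref{eq:iterated} are multiple zeta values up to sign. In the second they are combinations of iterated integrals of $dy/y$ and the $dy/(y-\zeta)$ between two points of $\{0,\infty\}\cup\mu_q$. Choose the paths to be composed of images of $[0,1]$ under the symmetries $y\mapsto\zeta y^{\pm1}$, and of turns around these points through rational multiples of $\pi$. The formula for the composition of paths then expresses \eqref{eq:iterated}, without increasing the weight, through $2\pi i$ and regularized iterated integrals along $[0,1]$. By the shuffle product, these integrals and their products are rational combinations of the convergent series in the statement.
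\end{proof}

\begin{thebibliography}{BPP20}

\bibitem[BPP20]{BPP} P.~Banks, E.~Panzer and B.~Pym, \emph{Multiple zeta values in deformation quantization}, Invent. Math. \textbf{222} (2020), 79--159.

\bibitem[Bro09]{Br} F.~Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 371--489.

\bibitem[Che77]{Ch} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[DP95a]{DP1} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[DP95b]{DP2} C.~De Concini and C.~Procesi, \emph{Hyperplane arrangements and holonomy equations}, Selecta Math. (N.S.) \textbf{1} (1995), 495--535.

\bibitem[Dow73]{Do} T.~A.~Dowling, \emph{A class of geometric lattices based on finite groups}, J. Combin. Theory Ser. B \textbf{14} (1973), 61--86.

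\bibitem[GM04]{GM} A.~B.~Goncharov and Yu.~I.~Manin, \emph{Multiple $\zeta$-motives and moduli spaces $\overline{\mathcal M}_{0,n}$}, Compos. Math. \textbf{140} (2004), 1--14.

\bibitem[Har70]{Ha} R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem[Koh83]{Ko} T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem[Pan15]{Pa} E.~Panzer, \emph{Algorithms for the symbolic integration of hyperlogarithms with applications to Feynman integrals}, Comput. Phys. Commun. \textbf{188} (2015), 148--166.

\bibitem[Sta72]{St} R.~P.~Stanley, \emph{Supersolvable lattices}, Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem[Tos26]{To} R.~Tosi, \emph{Periods of hyperplane arrangements and multiple polylogarithms}, arXiv:2602.24126 (2026).

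\bibitem[Wei52]{We} A.~Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952), 119--145.

\end{thebibliography}

\end{document}
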